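\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathsf{h}}
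\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bbc}{[\![c]\!]}
\newcommand{\ZZone}{(\ZZ_{\geq -1})^n}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ad}{\operatorname{ad}}

\title{A short proof of unobstructedness for $\TT$-log-symplectic\\
log-canonical Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Matviichuk proved that a $\TT$-log-symplectic log-canonical Poisson
structure on $\CC^n$ deforms to all orders, uniquely up to gauge, in every
$\TT$-invariant direction with linearly independent weights. We give a simpler
proof, which needs no structure theory of smoothing diagrams and treats
obstructions and uniqueness by one argument. If either failed, the weights
involved would form a tree with at most three leaves, and the offending
polyvector field would have a pole along the coordinate hyperplane indexed by
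the centre of the tree. We also give short derivations of their theorem on
algebraic deformations and of their classification of symmetric Poisson CGL
extensions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Consider on $\mX=\CC^n$ a log-canonical Poisson structure $\pi_0$, with brackets
\[
\{x_j,x_k\}=\lambda_{j,k}\,x_jx_k,
\]
together with a diagonal action of a complex algebraic torus $\TT$. Under a
non-degeneracy condition called $\TT$-log-symplecticity, J.-H.~Lu and
M.~Matviichuk \cite{LM} proved an existence and uniqueness theorem for
$\TT$-invariant formal deformations of $\pi_0$. This is Theorem A below. It
underlies their description of algebraic deformations (Theorem B) and their
classification of the symmetric Poisson CGL extensions of K.~Goodearl and
M.~Yakimov \cite{GY} (Theorem C). The theory has since been applied to
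Belavin--Drinfeld brackets by Z.~Liu and D.~Voloshyn \cite{LV}. In this paper we
give a simpler proof of Theorem A and deduce Theorems B and C. The three
statements are those of \cite{LM}, and we assume none of the lemmas of that
paper.

For log-symplectic manifolds, unobstructedness results of this kind were obtained
by Matviichuk, Pym and Schedler \cite{MPS1} using $L_\infty$-algebras. The
simplest earlier proof of Theorem A that we know is the one in \cite{LM}, which
adapts a weight argument from \cite{MPS2}. It attaches an edge to each weight of a
first order deformation and begins by determining the resulting graph. The
coefficients of adjacent edges are shown to have rational ratios of prescribed
sign, whence every vertex has valence at most two, and the graph is a union of
chains and cycles \cite[2.2.9--2.2.12]{LM}. The variables are then renumbered
along the chains, and the unwanted cohomology classes are excluded by two separate
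computations \cite[Proposition 2.2.14]{LM}.

We skip the determination of the graph and count leaves instead. Suppose that a
sum $w$ of two or more of the given weights carries Poisson cohomology. Its
summands form a forest, and $w$ has the entry $-1$ at every leaf. In
cohomological degree at most three there is room for only three such entries, so
the forest is a tripod, possibly with one leg missing. Each leg contributes at
most $-1$ to the entry of $w$ at the centre. That entry is thus at most $-2$,
which is impossible for a polynomial polyvector field. This argument
(Proposition~\ref{pr:tripod}) is the only step of the proof of Theorem A that is
not routine, and it gives both existence and uniqueness.

The passage to Theorems B and C also becomes shorter. One positive grading
replaces the subsequence argument and the study of minimal generating sets in
\cite[\S3.1]{LM}. A look at the first and last non-zero entries of a weight
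replaces the matrix computations of \cite[\S\S4.1--4.2]{LM}.

Several ingredients are borrowed. The contracting homotopy of \S\ref{ss:pivots}
comes from \cite{MPS2} and \cite[\S2.1]{LM}, and the order by order construction
is the classical one of deformation theory. The use of $u^t\blam u=0$ to equate
two entries of $u$ is \cite[Lemma 2.1.7]{LM}. The closest antecedent of our tripod
argument is Case 2 of \cite[Proposition 2.2.14]{LM}, where two partial sums along
a chain are added at a middle vertex. What we add is that the leaf count always
produces such a vertex, with no prior knowledge of the graph.
Lemma~\ref{lm:indep}, which is not needed for Theorem A, follows \cite{LM}. We
do not revisit the applications in \cite{LM} to mutation matrices and
Bott--Samelson cells.

\subsection{Notation}\label{ss:nota}
We write $[1,n]=\{1,\ldots,n\}$ and denote by $e_1,\ldots,e_n$ the standard basis
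of column vectors in $\CC^n$. Let $\fX=\bigoplus_p\fX^p$ be the space of
polynomial polyvector fields on $\mX$, with the Schouten bracket $[\,,\,]$ (see
\cite{LPV}). Put $\partial_j=x_j\,\partial/\partial x_j$, and for
$K\subset[1,n]$ let $\partial_K$ be the wedge product of the $\partial_j$,
$j\in K$, in increasing order. For $w\in\ZZ^n$, the monomial $x^w\partial_K$ is
said to have \emph{weight} $w$. It is polynomial exactly when
\begin{equation}\label{eq:poly}
w\in\ZZone\qquad\text{and}\qquad J_w:=\{j: w_j=-1\}\subset K.
\end{equation}
The weights occurring in $\fX^p$ therefore lie in
\[
\cW_p=\{w\in\ZZone: |J_w|\le p\}.
\]
Weights add under the Schouten bracket. We write $\fX_w$ for the space of
elements of weight $w$, and $\fX_\mW=\bigoplus_{w\in\mW}\fX_w$ for
$\mW\subset\ZZ^n$. The set of sums of $m$ elements of $\mW$, repetitions allowed,
is denoted by $\mW_m$, and $\mW_{\geq m}=\bigcup_{m'\ge m}\mW_{m'}$.

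Let $\blam=(\lambda_{j,k})$, a skew-symmetric matrix, so that
$\pi_0=\sum_{j<k}\lambda_{j,k}\,\partial_j\wedge\partial_k$. The torus $\TT$, with
Lie algebra $\ft$, scales $x_j$ by a character $\beta_j\in\ft^*$. For
$w\in\CC^n$ put $\bbeta w=\sum_jw_j\beta_j$. An element of $\fX$ is
$\TT$-invariant if and only if its weights lie in $\ker\bbeta$. One calls $\pi_0$
\emph{$\TT$-log-symplectic} if
\begin{equation}\label{eq:inj}
\blam\ \text{ is injective on }\ \ker\bbeta\subset\CC^n.
\end{equation}

\subsection{Formal Poisson deformations}
Assume \eqref{eq:inj}, and let $\dd=[\pi_0,\,\cdot\,]$. Denote by $\cS(\pi_0)$
the set of non-zero weights in the $\TT$-invariant part of the second cohomology
of $(\fX,\dd)$. By Lemma~\ref{lm:S} this set is finite, and $|J_\theta|=2$ for
each $\theta\in\cS(\pi_0)$. Put $V_\theta=x^\theta\partial_{J_\theta}$. For formal
parameters $c$, a \emph{gauge equivalence} is a $\CC\bbc$-algebra automorphism of
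$\CC[x_1,\ldots,x_n]\bbc$ that is the identity at $c=0$.

\begin{thmA}
Let $\pi_0$ be $\TT$-log-symplectic, let $\cS\subset\cS(\pi_0)$ be linearly
independent, and put $\pi_1=\sum_{\theta\in\cS}c_\theta V_\theta$ with formal
parameters $c=(c_\theta)_{\theta\in\cS}$.

1) There is a formal Poisson structure $\pi^\cS(c)=\pi_0+\pi_1+\pi_2+\cdots$ in
which each $\pi_m$, $m\ge1$, is a homogeneous polynomial of degree $m$ in $c$ with
coefficients in $\fX^2_{\cS_m}$.

2) All formal Poisson structures $\pi_0+\pi_1+\rho$, where
$\rho\in\fX^2_{\cS_{\geq2}}\bbc$ vanishes at $c=0$, are gauge equivalent.
\end{thmA}

\subsection{Algebraic Poisson deformations}
A finite set $\mW\subset\ZZone$ has \emph{Property} (W0) if
$\mW_{\ge1}\cap\cW_0=\emptyset$, and \emph{Property} (W1) if
$\mW_{\ge1}\cap\cW_1=\emptyset$. The second implies the first. For a Poisson
structure $\pi\in\fX^2$, the component of weight $0$ is its \emph{log-canonical
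term}, and $\mW(\pi)$ is the set of its non-zero weights. We say that $\pi$ has
(W0) or (W1) when $\mW(\pi)$ does, and we put
\[
\cS_\pi=\mW(\pi)\setminus\mW(\pi)_2 .
\]
For $\cS\subset\cS(\pi_0)$ and $\pi_1\in\fX^2_\cS$, let $\Poi^\cS(\pi_0;\pi_1)$ be
the set of Poisson structures in $\pi_0+\pi_1+\fX^2_{\cS_{\ge2}}$. These are the
\emph{$\cS$-admissible} algebraic deformations of $\pi_0$ along $\pi_1$.

\begin{thmB}
Let $\pi_0$ be $\TT$-log-symplectic, let $\cS\subset\cS(\pi_0)$ and
$\pi_1\in\fX^2_\cS$, and let $\pi\in\fX^2$ be a $\TT$-invariant Poisson structure
with log-canonical term $\pi_0$.

1) If $\cS$ has {\rm(W0)}, then $\Poi^\cS(\pi_0;\pi_1)$ is non-empty and is one
orbit of a finite dimensional unipotent group of $\TT$-equivariant polynomial
automorphisms of $\mX$. If $\cS$ has {\rm(W1)}, it is a single point.

2) If $\pi$ has {\rm(W0)}, then a $\TT$-equivariant polynomial automorphism of
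$\mX$ carries $\pi$ to an $\cS'$-admissible deformation of $\pi_0$, for some
$\cS'\subset\cS(\pi_0)$ with {\rm(W0)}.

3) If $\pi$ has {\rm(W1)}, then $\cS_\pi$ is a subset of $\cS(\pi_0)$ with
{\rm(W1)}, and $\pi$ is the only $\cS_\pi$-admissible deformation of $\pi_0$ along
the component of $\pi$ in $\fX^2_{\cS_\pi}$.
\end{thmB}

\subsection{Application to symmetric Poisson CGL extensions}
A log-canonical $\pi_0$ is of \emph{symmetric $\TT$-action type} if there are
$h_j,h'_j\in\ft$, $j\in[1,n]$, with
\begin{equation}\label{eq:action}
\beta_j(h_j)\ne0,\qquad \beta_j(h'_j)\ne0,\qquad
\lambda_{j,k}=-\beta_j(h_k)=\beta_k(h'_j)\quad\text{for } j<k.
\end{equation}
A \emph{symmetric $\TT$-Poisson CGL extension} (\cite[Definition 6.1]{GY}, in the
form of \cite[Definition 4.4.1]{LM}) is a $\TT$-invariant Poisson structure $\pi$
on $\mX$ whose log-canonical term $\pi_0$ is of this type and which satisfies
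\begin{equation}\label{eq:CGL}
\{x_j,x_k\}_\pi-\lambda_{j,k}\,x_jx_k\in\CC[x_{j+1},\ldots,x_{k-1}]
\quad\text{for } j<k.
\end{equation}

\begin{thmC}
Let $\pi_0$ be of symmetric $\TT$-action type. Then $\pi_0$ is
$\TT$-log-symplectic, and the following hold.

1) For every $\cS\subset\cS(\pi_0)$, the $\cS$-admissible algebraic deformations
of $\pi_0$ are symmetric $\TT$-Poisson CGL extensions.

2) If $\pi$ is a symmetric $\TT$-Poisson CGL extension with log-canonical term
$\pi_0$, then $\cS_\pi\subset\cS(\pi_0)$, and $\pi$ is the only
$\cS_\pi$-admissible deformation of $\pi_0$ along the component of $\pi$ in
$\fX^2_{\cS_\pi}$.

3) The map $\pi\mapsto\cS_\pi$ is a bijection from such extensions, taken up to
rescaling of $x_1,\ldots,x_n$, to the subsets of $\cS(\pi_0)$.
\end{thmC}

\section{Pivots and formal Poisson deformations}\label{s:formal}
In \S\ref{s:formal} and \S\ref{s:alg}, $\pi_0$ is $\TT$-log-symplectic.

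\subsection{The Poisson differential on a weight space}\label{ss:pivots}

\begin{definition}
A \emph{pivot} of $w\in\ZZone$ is an index $i\notin J_w$ such that
$(\blam w)_i\neq0$.
\end{definition}

\begin{lemma}\label{lm:pivot}
Let $w\in\ZZone$. If $w$ has a pivot, there is an operator $\hh$ of degree $-1$ on
$\fX_w$ with $\dd\hh+\hh\dd=\mathrm{id}$. If $w$ has no pivot, then $\dd=0$ on
$\fX_w$.
\end{lemma}

\begin{proof}
The operator $\dd$ is a graded derivation of the wedge product, with
$\dd\partial_j=0$ and $\dd(x^w)=x^w\sum_j(\blam w)_j\partial_j$. On $\fX_w$ it is
therefore left multiplication by $\sum_j(\blam w)_j\partial_j$. If there is no
pivot, this sum involves only the $\partial_j$ with $j\in J_w$, and $\dd=0$ by
\eqref{eq:poly}. If $i$ is a pivot, take for $\hh$ the contraction with
$(\blam w)_i^{-1}\,dx_i/x_i$. It preserves condition \eqref{eq:poly} because
$i\notin J_w$, and $\dd\hh+\hh\dd=\mathrm{id}$ by the Leibniz rule for
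contractions.
\end{proof}

\begin{lemma}\label{lm:S}
The set $\cS(\pi_0)$ consists of the non-zero $\theta\in\cW_2\cap\ker\bbeta$ with
no pivot. For each such $\theta$, the set $J_\theta$ has two elements $j,k$, and
\begin{equation}\label{eq:edge}
\blam\theta\in\CC^\times(e_j-e_k),\qquad \fX^2_\theta=\CC V_\theta,\qquad
\dd V_\theta=0 .
\end{equation}
Moreover, $\theta$ is determined by $J_\theta$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lm:pivot}. The vector $\blam\theta$ is
non-zero by \eqref{eq:inj} and is supported in $J_\theta$, so its entries add up to
$-\theta^t\blam\theta=0$. This forces $|J_\theta|=2$ and gives \eqref{eq:edge}. If
$J_\theta=J_{\theta'}$, then $\theta$ and $\theta'$ are proportional by
\eqref{eq:inj}, and they agree on $J_\theta$.
\end{proof}

From now on we picture $\theta\in\cS(\pi_0)$ as an edge joining the two points of
$J_\theta$. At any other index, $\theta$ has a non-negative entry and
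$\blam\theta$ has the entry $0$.

\subsection{The tripod argument}

\begin{proposition}\label{pr:tripod}
If $\cS\subset\cS(\pi_0)$ is linearly independent, then every
$w\in\cS_{\ge2}\cap\cW_3$ has a pivot.
\end{proposition}

\begin{proof}
Suppose that $w$ has no pivot, so that $\blam w$ vanishes outside $J_w$. Write
$w=\sum_{\theta\in F}b_\theta\theta$ with $F\subset\cS$, integers $b_\theta\ge1$,
and $\sum b_\theta\geq2$. Since $b\theta\notin\ZZone$ for $b\ge2$, we have
$|F|\ge2$. View $F$ as a graph whose vertices are the endpoints of its edges. The
vectors $\blam\theta$, $\theta\in F$, are linearly independent by \eqref{eq:inj},
so $F$ has no cycle by \eqref{eq:edge}. At a leaf $i$, exactly one edge
contributes to $(\blam w)_i$. Hence $(\blam w)_i\ne0$ and $i\in J_w$. The forest
$F$ thus has at most three leaves, so it is a tree.

Mark exactly three vertices of $F$, including all those that lie in $J_w$. Let $k$
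be their median, that is, the vertex common to the three paths joining them in
pairs. All leaves are marked, so $F$ is the union of the paths from $k$ to the
marked vertices other than $k$. There are at least two of these \emph{legs}, and
they meet only at $k$.

Take a leg, ending at the leaf $i$, and let $u$ be the sum of $b_\theta\theta$
over its edges. No edge off the leg touches a vertex $j\neq k$ of the leg, so at
such a vertex
\[
(\blam u)_j=(\blam w)_j\qquad\text{and}\qquad u_j\le w_j .
\]
The interior vertices of the leg are unmarked, so $\blam u$ vanishes there. It
also vanishes off the leg, and its entries add up to $0$. Thus
$\blam u=a(e_i-e_k)$ with $a=(\blam w)_i\ne0$. Now $0=u^t\blam u=a(u_i-u_k)$ gives
\[
u_k=u_i\le w_i=-1 .
\]
Summing over the legs, we get $w_k\le-2$, contrary to $w\in\cW_3$.
\end{proof}

\begin{remark}
The number three cannot be increased. For
$\pi_0=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$ on $\CC^4$ and
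trivial $\TT$, the weights $-e_1-e_2$ and $-e_3-e_4$ lie in $\cS(\pi_0)$, and their
sum lies in $\cW_4$ and has no pivot.\hfill$\diamond$
\end{remark}

\subsection{Proof of Theorem A}\label{ss:proofA}
Choose a pivot for each $w\in\cS_{\ge2}\cap\cW_3$. The operators of
Lemma~\ref{lm:pivot} combine to a weight preserving operator $\hh$ on
$\fX^2_{\cS_{\ge2}}\oplus\fX^3_{\cS_{\ge2}}$, which we extend linearly in $c$. For
$V$ in this space,
\begin{equation}\label{eq:exact}
\dd V=0\quad\Longrightarrow\quad V=\dd\hh V .
\end{equation}

\begin{proof}[Proof of 1)]
For $m\ge2$ define recursively
\begin{equation}\label{eq:rec}
O_m=\sum_{l=1}^{m-1}[\pi_l,\pi_{m-l}],\qquad \pi_m=-\tfrac12\,\hh\,O_m ,
\end{equation}
and let $\pi=\sum_{m\geq 0}\pi_m$. By induction, $\pi_m$ is homogeneous of degree
$m$ in $c$, and
\begin{equation}\label{eq:wt}
\text{the coefficient of }\textstyle\prod_\theta c_\theta^{b_\theta}
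\text{ in $\pi$ has weight }\sum_\theta b_\theta\theta .
\end{equation}
The bracket $[\pi,\pi]$ vanishes in degrees $0$ and $1$, and its part of degree
$m\ge2$ is $2\dd\pi_m+O_m$. Suppose that it vanishes in degrees less than $m$. The
degree $m$ part of the identity $[\pi,[\pi,\pi]]=0$ then reads $\dd O_m=0$. By
\eqref{eq:exact}, $O_m=\dd\hh O_m=-2\dd\pi_m$. Hence $[\pi,\pi]=0$, and we set
$\pi^\cS(c)=\pi$.
\end{proof}

We isolate the standard step for 2), since it is used again in \S\ref{s:alg}. In
it, ``degree'' may mean either the degree in $c$ or an integer valued linear
function of the weight.

\begin{lemma}\label{lm:compare}
Let $\pi$ and $\pi'$ be Poisson structures, each equal to $\pi_0$ plus terms of
positive degree, that agree in degrees less than $m\ge1$. Then the degree $m$ part
$\delta$ of $\pi'-\pi$ satisfies $\dd\delta=0$. For a vector field $v$ of degree
$m$, one has $e^{\ad v}\pi'=\pi'-\dd v$ up to terms of degree greater than $m$.
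\end{lemma}

\begin{proof}
The degree $m$ part of $[\pi'+\pi,\pi'-\pi]=0$ is $2\dd\delta$, and
$[v,\pi_0]=-\dd v$.
\end{proof}

\begin{proof}[Proof of 2)]
Let $\pi$ and $\pi'$ have the stated form and agree in degrees less than $m$. Then
$\delta$ is closed and has weights in $\cS_{\ge2}$, so $\delta=\dd v$ with
$v=\hh\delta$. As $v$ has weights in $\cS_{\ge2}$, the Poisson structure
$e^{\ad v}\pi'$ again has the stated form. It agrees with $\pi$ in degrees up to
$m$. Do this for $m=1,2,\ldots$ in turn. The composite of the $e^{\ad v}$
converges $(c)$-adically to a gauge equivalence taking $\pi'$ to $\pi$.
\end{proof}

\section{Algebraic deformations under Properties (W0) and (W1)}\label{s:alg}

\subsection{Depth and other preliminaries}
We use Gordan's theorem \cite[\S7.8]{Sch}: given finitely many vectors in $\QQ^n$,
either some non-trivial combination of them with non-negative rational
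coefficients is zero, or some rational linear form is positive on all of them.

Let $\mW\subset\ZZone\cap\ker\bbeta$ be finite with (W0), and apply the theorem to
$\{e_1,\ldots,e_n\}\cup(-\mW)$. After clearing denominators, the first alternative
would give an element of $\mW_{\ge1}\cap\cW_0$. So there is
$\xi\in(\ZZ_{>0})^n$ such that the linear function $w\mapsto-\xi^tw$ is positive
on $\mW$. We call this function the \emph{depth}.

\begin{lemma}\label{lm:depth}
For such $\mW$, one has $\fX_{\mW_m}=0$ for all large $m$. If
$\Gamma\subset\mW_{\ge1}$ is closed under addition, then
$\cG_\Gamma=\exp(\fX^1_\Gamma)$ is a finite dimensional unipotent group of
$\TT$-equivariant polynomial automorphisms of $\mX$. It is trivial if $\mW$ has
{\rm(W1)}.
\end{lemma}

\begin{proof}
The depth is at least $m$ on $\mW_m$ and at most $\sum_i\xi_i$ on $\ZZone$, which
proves the first claim. Grade polynomials by $\deg x_i=\xi_i$. The Lie algebra
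$\fX^1_\Gamma$ consists of $\TT$-invariant derivations that strictly lower this
degree. It therefore acts faithfully, by strictly triangular matrices, on the
finite dimensional space of polynomials of degree at most $\max_i\xi_i$, and it
exponentiates to a group as described. Under (W1) it is zero.
\end{proof}

The next argument is that of \cite[2.2.9 and 2.2.12]{LM}.

\begin{lemma}\label{lm:indep}
A subset $\cS\subset\cS(\pi_0)$ with {\rm(W0)} is linearly independent.
\end{lemma}

\begin{proof}
Otherwise the $\blam\theta$, $\theta\in\cS$, are dependent, so the edges contain a
cycle $j_1,\ldots,j_p$, with $p\ge3$ by Lemma~\ref{lm:S}. Let $\theta^s\in\cS$
satisfy $\blam\theta^s=a_s(e_{j_s}-e_{j_{s+1}})$, with $s$ taken modulo $p$. Then
$\sum_s(a_1/a_s)\theta^s=0$ by \eqref{eq:inj}. The identity
$(\theta^{s+1})^t\blam\theta^s=-(\theta^s)^t\blam\theta^{s+1}$ reads
\[
a_s\bigl(1+\theta^{s+1}_{j_s}\bigr)=a_{s+1}\bigl(1+\theta^s_{j_{s+2}}\bigr),
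\]
and both brackets are positive integers. So all $a_1/a_s$ are positive rationals,
and $0\in\cS_{\ge1}$, contrary to (W0).
\end{proof}

If $\cS\subset\cS(\pi_0)$ has (W0), the series $\pi^\cS(c)$ of \S\ref{ss:proofA}
is thus defined, and it is a polynomial in $c$ by Lemma~\ref{lm:depth}. We may
evaluate it at any $c\in\CC^\cS$.

\begin{lemma}\label{lm:support}
Let $\cS\subset\cS(\pi_0)$ have {\rm(W0)}, let $c\in\CC^\cS$, and put
$\cS'=\{\theta:c_\theta\ne0\}$. Then $\pi=\pi^\cS(c)$ is an $\cS'$-admissible
deformation of $\pi_0$ along $\sum_\theta c_\theta V_\theta$, and $\cS_\pi=\cS'$.
\end{lemma}

\begin{proof}
By \eqref{eq:wt}, the weights of $\pi_m(c)$ lie in $\cS'_m$ for $m\geq1$. These
sets are pairwise disjoint and do not contain $0$, by linear independence, so
$\mW(\pi)$ is the union of the sets of weights of the $\pi_m(c)$, $m\ge1$. Hence
$\cS'\subset\mW(\pi)$, and $\cS'$ does not meet $\mW(\pi)_2\subset\cS'_{\ge2}$.
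Every other element of $\mW(\pi)$ is a weight of some $\pi_m(c)$ with $m\ge2$, and
so lies in $\mW(\pi)_2$ by \eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of 1)]
By Lemma~\ref{lm:support}, $\Poi^\cS(\pi_0;\pi_1)$ is non-empty. The group
$\cG_{\cS_{\ge2}}$ preserves this set, because it changes its elements only in
weights belonging to $\cS_{\ge2}$. To see that it acts transitively, repeat the
proof of 2) of Theorem A with the depth in place of the degree in $c$. The process
is finite because the depth is bounded on $\ZZone$. Under (W1) the group is
trivial.
\end{proof}

\begin{proof}[Proof of 2)]
Put $\Gamma=\mW(\pi)_{\ge1}$, and use the depth attached to $\mW(\pi)$. The set
$\cS=\cS(\pi_0)\cap\Gamma$ has (W0). We claim that an element of $\cG_\Gamma$
carries $\pi$ to $\pi^\cS(c)$ for some $c\in\CC^\cS$. Lemma~\ref{lm:support} then
proves 2).

Suppose that $\pi\in\pi_0+\fX^2_\Gamma$ agrees with $\pi^\cS(c)$ in depths less
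than $m$, as it does for $m=1$ and $c=0$. By Lemma~\ref{lm:compare}, the depth $m$
part of $\pi-\pi^\cS(c)$ is closed. By Lemmas~\ref{lm:pivot} and~\ref{lm:S} it
equals $\dd v+\sum_\theta t_\theta V_\theta$, where $v\in\fX^1_\Gamma$ has depth
$m$ and $t\in\CC^\cS$ is supported on weights of depth $m$. By \eqref{eq:wt},
$\pi^\cS(c+t)=\pi^\cS(c)+\sum_\theta t_\theta V_\theta$ up to terms of greater
depth. Hence $e^{\ad v}\pi$ agrees with $\pi^\cS(c+t)$ in depths up to $m$. The
claim follows after finitely many such steps.
\end{proof}

\begin{proof}[Proof of 3)]
Now $\cG_\Gamma$ is trivial, so the claim above says that $\pi=\pi^\cS(c)$. By
Lemma~\ref{lm:support}, $\cS_\pi\subset\cS(\pi_0)$ and $\pi$ is
$\cS_\pi$-admissible along its component in $\fX^2_{\cS_\pi}$. As a subset of
$\mW(\pi)$, the set $\cS_\pi$ has (W1), and uniqueness follows from 1).
\end{proof}

\section{Bordered weights and symmetric Poisson CGL extensions}

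\subsection{Bordered weights}
Adapting terminology from \cite{LM}, we call $w\in\ZZ^n$ \emph{bordered} if it has
at least two non-zero entries, of which the first and the last are negative. Sums
of bordered vectors are bordered, and no bordered vector lies in $\cW_1$. So every
finite set of bordered elements of $\ZZone$ has (W1). For $j<k$, a polynomial
monomial $x^w\partial_j\wedge\partial_k$ has bordered weight exactly when
$x^{w+e_j+e_k}\in\CC[x_{j+1},\ldots,x_{k-1}]$. Thus \eqref{eq:CGL} says that all
elements of $\mW(\pi)$ are bordered.

\begin{lemma}\label{lm:bordered}
If $\pi_0$ is of symmetric $\TT$-action type, then it is $\TT$-log-symplectic and
every $\theta\in\cS(\pi_0)$ is bordered.
\end{lemma}

\begin{proof}
Let $0\ne w\in\ker\bbeta$ have its first non-zero entry at $j$ and its last at
$k$. By \eqref{eq:action} and $\bbeta w=0$,
\begin{align*}
(\blam w)_j&=\sum_{i>j}\beta_i(h'_j)\,w_i=-\beta_j(h'_j)\,w_j\ne0,\\
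(\blam w)_k&=\sum_{i<k}\beta_i(h_k)\,w_i=-\beta_k(h_k)\,w_k\ne0 .
\end{align*}
This proves \eqref{eq:inj}. If $w\in\cS(\pi_0)$, then $w$ has at least two
non-zero entries and no pivot, so $j\ne k$ and $w_j=w_k=-1$.
\end{proof}

\subsection{Proof of Theorem C}
By Lemma~\ref{lm:bordered}, the non-zero weights of an $\cS$-admissible
deformation of $\pi_0$ are bordered and lie in $\ker\bbeta$. This proves 1).

A symmetric $\TT$-Poisson CGL extension has bordered non-zero weights, so it has
(W1). Thus 2) is a special case of 3) of Theorem B.

For 3), note that rescaling the coordinates preserves $\pi_0$ and $\mW(\pi)$, so
the map is well defined. Let $\cS\subset\cS(\pi_0)$. It has (W1) by
Lemma~\ref{lm:bordered}, and $\pi=\pi^\cS(1,\ldots,1)$ satisfies $\cS_\pi=\cS$ by
Lemma~\ref{lm:support}. So the map is onto. By 2), an extension $\pi$ with
$\cS_\pi=\cS$ is determined by the non-zero coefficients $c_\theta$ of the
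$V_\theta$, $\theta\in\cS$. Rescaling by $t\in(\CC^\times)^n$ multiplies
$c_\theta$ by $t^\theta$. Since $\cS$ is linearly independent by
Lemma~\ref{lm:indep}, the homomorphism $t\mapsto(t^\theta)_{\theta\in\cS}$ maps
onto $(\CC^\times)^\cS$. Any two such extensions therefore differ by a
rescaling.\qed

\begin{thebibliography}{MPS24}

\bibitem[GY23]{GY}
K.~R. Goodearl and M.~T. Yakimov,
\emph{Cluster algebra structures on Poisson nilpotent algebras},
Mem. Amer. Math. Soc. \textbf{290} (2023), no.~1445.

\bibitem[LPV13]{LPV}
C.~Laurent-Gengoux, A.~Pichereau and P.~Vanhaecke,
\emph{Poisson structures},
Grundlehren Math. Wiss. \textbf{347}, Springer, 2013.

\bibitem[LV26]{LV}
Z.~Liu and D.~Voloshyn,
\emph{Belavin--Drinfeld bivectors and Poisson deformations},
arXiv:2611.21263.

\bibitem[LM25]{LM}
J.-H. Lu and M.~Matviichuk,
\emph{Deformations of $\TT$-log-symplectic log-canonical Poisson structures and
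symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem[MPS20]{MPS1}
M.~Matviichuk, B.~Pym and T.~Schedler,
\emph{A local Torelli theorem for log symplectic manifolds},
arXiv:2010.08692.

\bibitem[MPS24]{MPS2}
M.~Matviichuk, B.~Pym and T.~Schedler,
\emph{Creating quantum projective spaces by deforming $q$-symmetric algebras},
arXiv:2411.10425.

\bibitem[Sch86]{Sch}
A.~Schrijver,
\emph{Theory of linear and integer programming},
Wiley, 1986.

\end{thebibliography}

\end{document}
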